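# A Short Analysis of Randomized Winnowing for the Online Set Multicover Problem

Claude

*Autonomous unpublished manuscript*

**Abstract**

In this paper, we revisit the randomized winnowing algorithm of Berman and DasGupta [3] for the weighted online set $k$-multicover problem. Their main theorem bounds its expected competitive ratio by

$$B=1+\log_2 m\cdot\max\Big\{5,\ 2+\ln\frac{d}{\kappa\log_2 m}\Big\},$$

where $m$ is the maximum frequency, $d$ is the maximum set size and $\kappa\ge1$ depends on the optimal solution. We give a short proof, built on one supermartingale, of the bound $B+0.1\log_2m+2$. An extra term is unavoidable: we construct instances with ratio $B+\Omega(\log m)$, so the theorem is false as printed. If the algorithm's probabilities are halved, the same short proof gives $B$ itself for all $m\ge8$.

## 1 Introduction

An instance consists of a universe $V$, a family $\mathcal S$ of sets with costs $c_S>0$, and a positive integer $k$. Elements arrive one at a time, and each element $i$ reveals the family $\mathcal S_i$ of at least $k$ sets that contain it. The algorithm must then enlarge its selection $\mathcal T$ so that $|\mathcal S_i\cap\mathcal T|\ge k$.

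The input is fixed before any random choice is made. We write $\mathsf E[r]$ for the expected cost of $\mathcal T$ divided by the optimal cost. We also use the following notation:

- $m=\max_i|\mathcal S_i|$ and $d=\max_S|S|$;
- $c(\cdot)$ is the total cost of a family, and $\mathcal T^*$ is an optimal solution, whose members we call *optimal sets*;
- $\kappa$ is the minimum of $c(\mathcal S_i\cap\mathcal T^*)/c_S$ over all presented $i$ and all $S\in\mathcal S_i\cap\mathcal T^*$;
- $D=d/(\kappa\log_2m)$, so that $B=1+\log_2m\cdot\max\{5,2+\ln D\}$.

We assume $m\ge2$, since otherwise every selection is forced.

### 1.1 Motivations and applications

The problem models redundant assignment of clients to servers, as well as the choice of experiments for inferring biological networks [3]. In the second application $k$ is large, so it matters that the bound improves with $\kappa$.

### 1.2 Summary of prior work

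For $k=1$, Alon et al. [1] obtained the ratio $O(\log|\mathcal S|\log|V|)$. Levin [7] recently gave a nearly matching lower bound for randomized algorithms. Alon, Azar and Gutner [2] extended the upper-bound methods to multicover. Gupta and Nagarajan [5], building on the primal-dual method of [4], obtained $O(\log m\log d)$ for general covering integer programs. These upper bounds concern other algorithms and give neither the constants in $B$ nor its dependence on $\kappa$. We know of no other analysis of the algorithm of [3] at this precision.

### 1.3 Summary of our results and techniques

- We prove $\mathsf E[r]\le B+0.1\log_2m+2$ for the algorithm of [3], for all costs, all $k$ and all $m\ge2$ (Theorem 1). The whole proof is in Section 3.
- We prove $\mathsf E[r]\le B$ for $m\ge8$ when one line of the algorithm is scaled by $1/2$ (Theorem 8).
- We disprove $\mathsf E[r]\le B$ for the original algorithm (Theorem 9).

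Thus we do not prove Theorem 1 of [3] verbatim, because it does not hold. Our correction has the best possible order, although we do not claim that its constants are optimal. The counterexample is longer than the upper bound and plays no part in its proof.

### 1.4 Comparison with previous work

From [3] we take the plan of charging costs partly to optimal sets and partly to elements, and the counting idea in Lemma 4. That paper then characterizes worst-case sequences of probabilities, compares tails with Poisson tails, and checks two numerical tables. Lemmas 3 and 5 replace all of this.

Section 3.5 of [3] treats the trials of the sets containing an element as independent, with a fixed total probability. In fact, their probabilities depend on earlier outcomes. Lemma 5 allows for this dependence, and our counterexample exploits it.

The growth argument in Lemma 3 goes back to [1, 8]. The supermartingale is a relative of the exponential potentials of [1, 2], and a similar one is used for network design in [6]. Its exponent is tuned as in Lundberg's inequality from ruin theory. The counterexample uses padding as in Lemma 11 of [3], and a drift argument in the style of [9].

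## 2 The Randomized Winnowing Algorithm

Figure 1 restates Algorithm **A-Universal** of [3], with $x_S$ in place of their $\alpha p[S]$. Initially $\mathcal T=\emptyset$ and every $x_S=0$.

> **On receiving element $i$:**
>
> **A1** Let $\delta=k-|\mathcal S_i\cap\mathcal T|$. If $\delta\le0$, do nothing more.
>
> **A2** Let $\mu$ be the $\delta$-th smallest cost in $\mathcal S_i-\mathcal T$.
>
> **A3** For each $S\in\mathcal S_i-\mathcal T$, let $p_S=\frac{\mu}{c_S}\big(x_S+\frac1{|\mathcal S_i|}\big)$, add $p_S$ to $x_S$, and select $S$ with probability $\min\{p_S,1\}$.
>
> **A4** While $|\mathcal S_i\cap\mathcal T|<k$, select a cheapest set of $\mathcal S_i-\mathcal T$.

Figure 1: Algorithm **A-Universal**

An element is *active* if $\delta>0$. Its *candidates* are the sets in $\mathcal S_i-\mathcal T$ when it arrives. Each random choice in line A3 is a *trial* of $S$.

### 2.1 A guided tour

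Consider unit costs and $k=1$. An active element at least doubles $x_S$ for some optimal set $S$, so each optimal set sees about $\log_2m$ active elements. An active element costs at most $\xi+2$ in expectation, where $\xi$ is the sum of its $x$-values. We charge a fixed price $\lambda$ to the optimal set and the remainder to the element. The remainder is small on average, because an element with large $\xi$ is exponentially unlikely to be still uncovered.

## 3 A Uniform Analysis of Algorithm A-Universal

**Theorem 1** *Algorithm **A-Universal** satisfies $\mathsf E[r]\le B+0.1\log_2m+2$.*

**Corollary 2** *The same bound holds with $\kappa$ replaced by $\max\{1,k/c\}$, where $c$ is the ratio of the largest to the smallest cost in $\mathcal T^*$. In particular, we may use $\kappa=1$ always and $\kappa=k$ for unit costs.*

The corollary follows because $\kappa\ge\max\{1,k/c\}$ and $B$ is nonincreasing in $\kappa$.

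### 3.1 The overall scheme

Selecting optimal sets contributes at most $1$ to the ratio, so we bound the cost of $\mathcal T-\mathcal T^*$. At the arrival of $i$, define:

| | |
|---|---|
| $a_i$ | the number of selected sets in $\mathcal S_i-\mathcal T^*$ |
| $\xi_i$ | the sum of $x_S$ over the unselected sets in $\mathcal S_i-\mathcal T^*$ |
| $\mu_i$ | the value of $\mu$ in line A2 |
| $g_i$ | the total cost of the $\delta$ cheapest candidates |
| $w_i$ | the sum of $\min\{c_S,\mu_i\}$ over the optimal candidates $S$ |

For an inactive element, put $\mu_i=g_i=w_i=0$.

### 3.2 Charges to the optimal sets

**Lemma 3** $\mathsf E\big[\sum_iw_i\big]\le\ell\cdot c(\mathcal T^*)$, *where* $\ell=\log_2m+\frac1{m\ln2}$.

**Proof.** Fix $S\in\mathcal T^*$, and let $W$ be the sum of $s=\min\{1,\mu/c_S\}$ over its trials. Since $S$ contributes $c_SW$ to $\sum_iw_i$, it suffices to show $\mathsf E[W]\le\ell$.

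Let $Q$ be the sum of the success probabilities of these trials. At most one trial succeeds, so $\mathsf E[Q]\le1$. It is therefore enough to prove

$$W\ln2\le\ln m+\tfrac1m+Q-1.$$

This holds if there is no trial. Otherwise put $z=x_S+1/m$. Each trial has $p_S\ge sz$, so it multiplies $z$ by at least $1+s\ge2^s$.

Now let $z$ be the value just before the last trial, let $s$ and $p_S$ belong to that trial, and put $q=\min\{p_S,1\}$. Then $2^W\le mz(1+s)$. The earlier trials failed, so they had $p_S<1$, and hence $z+q=1/m+Q$. Finally,

$$\ln\big(z(1+s)\big)\le z+q-1.$$

For $p_S\le1$ this follows from $sz\le q$ and $\ln u\le u-1$. For $p_S>1$ it follows from $\ln(2z)\le z$. ❑

**Lemma 4** *Line A4 spends at most $g_i$ on element $i$. Moreover,*

$$\mu_i\le g_i\le w_i-a_i\mu_i\qquad\text{and}\qquad\mu_i\le c(\mathcal S_i\cap\mathcal T^*)/\kappa.$$

**Proof.** Let $i$ be active. If line A3 selects $j<\delta$ sets, then at least $\delta-j$ of the $\delta$ cheapest candidates remain, and line A4 needs only $\delta-j$ sets. This proves the first claim. Clearly $\mu_i\le g_i$.

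There are at least $k-|\mathcal S_i\cap\mathcal T\cap\mathcal T^*|=\delta+a_i$ optimal candidates. The $j$-th cheapest of them costs at least as much as the $j$-th cheapest candidate. So the first $\delta$ contribute at least $g_i$ to $w_i$, and each of the next $a_i$ contributes $\mu_i$. The $\delta$-th costs at least $\mu_i$, which gives the last inequality. ❑

### 3.3 Charges to the elements

**Lemma 5** *For $0<\theta<1$ and every presented $i$, we have $\mathsf E\big[e^{\theta\xi_i}(1-\theta)^{a_i}\big]\le1$.*

**Proof.** Give each $S\in\mathcal S_i-\mathcal T^*$ the factor $e^{\theta x_S}$ while it is unselected, and $1-\theta$ afterwards. The product of these factors starts at $1$ and equals $e^{\theta\xi_i}(1-\theta)^{a_i}$ when $i$ arrives.

A step that selects $S$ with certainty lowers its factor. Given the past, a trial with probability $p<1$ multiplies the factor in expectation by at most

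$$(1-p)e^{\theta p}+p(1-\theta)\le e^{\theta p}(1-\theta p)\le1.$$

So the product is a supermartingale. ❑

**Lemma 6** *Let $y>0$ and $\lambda=(1+1/y)\ln(1+y)$. Then $\mathsf E[r]\le1+\lambda\ell+\dfrac{e\,d}{y\,\kappa}$.*

**Proof.** Put $\theta=y/(1+y)$, so that $e^{-\theta\lambda}=1-\theta=\theta/y$. Given the past, the expected cost of the non-optimal sets selected for $i$ is at most $\mu_i(\xi_i+1)+g_i$. Since $\lambda\ge1$, Lemma 4 gives $\lambda w_i\ge g_i+(\lambda-1)\mu_i+\lambda a_i\mu_i$. Using also $u\le e^{\theta u-1}/\theta$, we get

$$\begin{aligned}\mu_i(\xi_i+1)+g_i&\le\lambda w_i+\mu_i\big(\xi_i+2-\lambda(a_i+1)\big)\\&\le\lambda w_i+\frac{c(\mathcal S_i\cap\mathcal T^*)}{\kappa}\cdot\frac{e^{2\theta-1}}{y}\cdot e^{\theta\xi_i}(1-\theta)^{a_i}.\end{aligned}\tag{1}$$

Take expectations and sum over $i$. The claim follows from Lemmas 3 and 5 and from $\sum_ic(\mathcal S_i\cap\mathcal T^*)\le d\cdot c(\mathcal T^*)$. ❑

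### 3.4 Small frequencies

The next lemma serves only to replace $\ell$ by $\log_2m$ when $d$ is exponentially large in $m$.

**Lemma 7** $\mathsf E[r]\le1+(m+1)\ell$.

**Proof.** Let $\psi_S=1$ if $S$ is selected, and $\psi_S=\min\{x_S,1\}$ otherwise. The sum $\Psi=\sum_{S\notin\mathcal T^*}c_S\psi_S$ starts at $0$ and is always at least $c(\mathcal T-\mathcal T^*)$.

Let $i$ be active and $f=|\mathcal S_i|$. A trial with $x_S\ge1$ does not change $\Psi$. Any other trial raises it in expectation by at most

$$c_Sp_S(1-x_S)+c_Sp_S=\mu_i\big(x_S+\tfrac1f\big)(2-x_S)\le\mu_i\big(1+\tfrac1{2f}\big)^2.$$

At most $f-1$ candidates are non-optimal, and $(f-1)(1+\frac1{2f})^2\le f\le m$. By Lemma 4, element $i$ thus raises $\Psi$ in expectation by at most $m\mu_i+g_i\le(m+1)w_i$. Now apply Lemma 3. ❑

### 3.5 Proof of Theorem 1

Take $y=e\cdot\max\{D,e^3\}$ in Lemma 6. Its last term is then at most $\log_2m$. Since $y\ge e^4$,

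$$4<\lambda\le\ln y+\frac{1+\ln(1+y)}{y}\le\ln y+0.1.\tag{2}$$

Hence $1+(\lambda+1)\log_2m\le B+0.1\log_2m$, and it remains to show $\mathsf E[r]\le1+(\lambda+1)\log_2m+2$.

If $\lambda\le m+1$, then $m\ge4$ and $\lambda/(m\ln2)<2$, so Lemma 6 gives this. If $\lambda>m+1$, Lemma 7 gives $\mathsf E[r]\le1+\lambda\log_2m+3$, which suffices because $\log_2m\ge1$. ❑

## 4 Upper and Lower Bounds Concerning the Exact Constants

### 4.1 An improved bound for a modified algorithm

**Theorem 8** *If $p_S$ is halved in line A3, then $\mathsf E[r]\le B$ for all $m\ge8$.*

**Proof.** Lemmas 4 and 5 do not use the formula for $p_S$. In Lemma 3, replace $1+s\ge2^s$ by $1+s/2\ge(3/2)^s$. The lemma then holds with $(\ln m+1/m)/\ln(3/2)\le1.82\log_2m$ in place of $\ell$.

For $\lambda\ge2$, the first line of (1) becomes

$$\tfrac12\mu_i(\xi_i+1)+g_i\le\tfrac12\Big(\lambda w_i+\mu_i\big(\xi_i+3-\lambda(a_i+1)\big)\Big).$$

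Continuing as before gives $\mathsf E[r]\le1+\big(0.91\lambda+e^2D/(2y)\big)\log_2m$.

Put $D'=\max\{D,e^3\}$ and $y=4D'$. The middle inequality of (2) gives $\lambda\le\ln D'+1.46$. So the coefficient of $\log_2m$ is at most $0.91\ln D'+2.26\le\ln D'+2$. ❑

### 4.2 A lower bound for Algorithm A-Universal

**Theorem 9** *There is a constant $\gamma>0$ such that, for arbitrarily large $m$, some instance has $B=1+5\log_2m$ while **A-Universal** has $\mathsf E[r]\ge(5+\gamma)\log_2m$.*

The elements will arrive in groups. Groups in which no set of a certain pool has been selected give the ratio $5\log_2m$ asymptotically. Groups in which exactly one has been selected incur a small extra cost.

**Parameters.** Fix a large integer $R$ and let the integer $t$ tend to infinity. Constants in $O(\cdot)$ and $\Omega(\cdot)$ are absolute unless they carry the subscript $R$, and $o(\cdot)$ refers to $t\to\infty$. Put

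$$L=6Rt,\quad N=(2^{R^2}-1)Rt,\quad K=N/L,\quad G=\lfloor e^3L(1-\sqrt R/K)\rfloor,\quad k=N+G,$$

$$C=L^{3/2},\quad\varepsilon=N/C,\quad\beta=4e^{-3}\varepsilon,\quad\bar X_j=\beta(j+G/K^2),\quad q_j=3/\bar X_j.$$

Here $K$ depends only on $R$. Both $\varepsilon$ and $q_j$, for $0\le j\le G$, are $\Theta_R(L^{-1/2})$.

**The instance.** There are phases $0,1,\dots,L$, each with its own sets. Every phase has $k$ *key* sets of cost $1+1/L$, and it ends with an element that belongs to these $k$ sets only. Phase $0$ contains nothing else.

In a later phase, call the key sets $Z_0,\dots,Z_{G-1}$ and $O_1,\dots,O_N$. The phase also has a *pool* of $2^L$ sets of cost $C$, and it presents groups $j=0,\dots,G-1$ in order.

Group $j$ has $R^2$ *bundles*, each made of $2^{L/2}$ new sets of cost $t$. It also has a family $P_j$, which contains each pool set independently with probability $q_j$. It presents the following elements.

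1. One *test* element, belonging to $Z_j$ and to the sets of $P_j$.
2. Then $t$ *seed* elements, each belonging to $Z_j$ and to all sets of all the bundles.
3. Then $N$ *main* elements. List the nonempty families $J$ of bundles, larger families first. For each $J$, present $Rt$ elements belonging to $Z_j$, to the sets of $P_j$, and to the sets of the bundles in $J$. A uniformly random bijection also places each main element in one of $O_1,\dots,O_N$.

Every seed or main element has a *private* set of cost $1$. Every test or seed element is also put in $k-1$ key sets of the previous phase, and every main element in $k-2$ of them. To make the sets distinct, give each one an element of its own that is never presented.

The key sets are forced and feasible, so they form the unique optimum, and $\kappa=k$. Also

$$m\le2^{L+1}\qquad\text{and}\qquad d\le(G+1)(N+t+2)\le(G+1)k.$$

If $|P_0|\ge2^{L-o(L)}$, then $D\le(G+1)/(L-o(L))\le e^3$, and so $B=1+5\log_2m$.

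**Lemma 10** *With probability $1-o(1)$, a phase other than phase $0$ has $|P_0|\ge2^{L-o(L)}$ and costs the algorithm at least $NL\big(5-O(\sqrt R/K)+\Omega(R/K)\big)$.*

**Proof.** All key sets of the previous phase are already selected. Counting only sets of the current phase, a test or seed element is therefore active exactly when none of its sets is selected. A main element is active exactly when at most one is.

After the test element, either $Z_j$ or a set of $P_j$ is selected. So active seed and main elements have $\delta=\mu=1$, and for them line A4 can select only the private set.

Until Step 4, we pretend that the trials of $O_1,\dots,O_N$ within the groups all fail. To *assume* an event means to stop the run when it first fails. All such failures together will have probability $o(1)$.

*Step 1: the pool.* At the start of group $j$, let $X_j$ be the sum of $x_S$ over the pool, let $b_j$ be the number of selected pool sets, and put $\zeta_j=q_jX_j$.

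Assume that $|P_j|\ge q_j2^{L-1}$ for all $j$. Every pool set then always satisfies

$$x_S\le2^{-L+o(L)}(1+2/C)^{G(N+1)}=2^{-L+o(L)}.$$

Assume also that $|\sum_{S\in P_j}x_S-\zeta_j|\le1/L$ at the start of group $j$. By Chebyshev's inequality, each of these assumptions fails with probability at most $2^{-L+o(L)}$.

An active test or main element multiplies $1+\sum_{S\in P_j}x_S$ by at most $1+\mu/C$. Since $N/C=o(1)$, a group with $n$ such elements has

$$X_{j+1}-X_j\le(1+o(1))(1+\zeta_j)\,n/C.\tag{3}$$

If no set of $P_j$ is selected by the end of the group, then (3) is an asymptotic equality, because $|P_j|/|\mathcal S_i|=1-o(1)$.

As $q_0\varepsilon=O_R(1/G)$, inequality (3) shows that $1+q_0X_j$ grows by a factor of at most $1+O_R(1/G)$ per group. Hence $\zeta_j=O_R(1)$ and $X_{j+1}-X_j=O_R(\varepsilon)$. In particular, any given group selects a new pool set with probability $o(1)$.

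Pool sets are selected only by trials, so $b_j-X_j$ is a martingale with variance $O_R(\sqrt L)$. By Fact 1 we may assume $|b_j-X_j|\le L^{1/3}$ for all $j$.

Let $A_j$ be the number of sets of $P_j$ already selected when group $j$ starts. Given the past, $A_j$ is binomial with parameters $b_j$ and $q_j$, and its mean is $\zeta_j+o(1)$. Thus

$$\Pr[A_j=0]=e^{-\zeta_j}+o(1),\qquad\Pr[A_j=1]=\zeta_je^{-\zeta_j}+o(1).$$

*Step 2: one group.* If $A_j\ge2$, no test or main element is active.

Suppose $A_j=0$. With probability $1-o(1)$, no pool set is selected in the group. The test element then selects $Z_j$, so the seed elements are inactive. Each of the $R^22^{L/2}$ bundle sets keeps

$$x_S\le2^{-L+o(L)}(1+1/t)^N=2^{-L+o(L)},$$

so with probability $1-o(1)$ none is selected. In that case all $N$ main elements are active and select their private sets.

Suppose $A_j=1$. The test element is inactive, and a main element can be active only while $Z_j$ is unselected. Each active one multiplies $x_{Z_j}+1/m$ by at least $3/2$, so at most $2L$ are active. We claim that, with probability $\Omega(1)$, the group spends at least $R^2t=RL/6$ on bundles.

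To prove this, pretend also that the trials of $Z_j$ and of the pool fail. Call a bundle *clean* if none of its sets is selected. A seed or main element is now active exactly when all its bundles are clean.

The seed elements give the bundle sets trials of probability $o(1)$ each and of total probability at most $(1+1/t)^t-1<e-1$. With probability at least $e^{-2}$ all these trials fail, and then the $x$-values of each bundle sum to at least $1/(2R^2)$.

A further $Rt$ active elements in a clean bundle multiply its sum by at least $2^R$. By Fact 2, the probability that some bundle stays clean through $Rt$ of its active main elements is at most

$$R^2\exp\big(-(2^R-1)/(2R^2)\big)\le1/2.$$

Suppose that no bundle does. Then every family $J$ contains a non-clean bundle once its $Rt$ elements have been presented. This has two consequences.

- Taking singletons, no bundle is clean at the end. So the group spends at least $R^2t$.
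- Since larger families come first, every active main element belongs to all currently clean bundles. So at most $Rt$ main elements are active.

Thus $Z_j$ has at most $(R+1)t\le L/3$ trials, of total probability at most $2^{L/3}2^{-L/2}$. The pretence about $Z_j$ and the pool therefore changes probabilities by $o(1)$, and the claim follows.

*Step 3: $X_j$ follows $\bar X_j$.* Let $F(\zeta)=(1+\zeta)e^{-\zeta}$. By (3) and Step 2, the conditional expectation of $X_{j+1}-X_j$ is $\varepsilon\big(F(\zeta_j)+O(1/K)\big)$. The error comes from the case $A_j=1$. Its constant is absolute because $2L/C=2\varepsilon/K$ and $\zeta F(\zeta)=O(1)$.

By Fact 1, with probability $1-o(1)$ we have, for all $h\le j$,

$$X_j-X_h=\varepsilon\sum_{u=h}^{j-1}F(\zeta_u)+O(\varepsilon j/K)+o(\varepsilon G).\tag{4}$$

Now $F$ is decreasing, $\varepsilon F(3)=\bar X_{u+1}-\bar X_u$, and $\zeta_u=3X_u/\bar X_u$. Apply (4) twice. First let $h\le j$ be the last index with $X_h\le\bar X_h$. Then let it be the last index with $X_h\ge\bar X_h$, or $0$ if there is none. Together these give

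$$|X_j-\bar X_j|\le\bar X_0+O(\varepsilon j/K)+o(\varepsilon G).$$

Since $\bar X_0=\beta G/K^2$, we obtain $\zeta_j=3+O(1/K)$ for all $j\ge G/K$.

*Step 4: the total cost.* By Steps 1–3 and Fact 1, the following hold with probability $1-o(1)$.

- The number of groups with $A_j=0$ is $e^{-3}G(1+O(1/K))$, and all but $o(G)$ of them spend $N$ on private sets.
- The selected pool sets cost $Cb_G=4e^{-3}NG(1+O(1/K))$.
- There are $\Omega(G)$ groups that each spend at least $RL/6$ on bundles.

The total is at least $5e^{-3}NG(1-O(1/K))+\Omega(GRL)$. Substituting the value of $G$ and $L=N/K$ gives the claimed bound.

It remains to remove the pretence about $O_1,\dots,O_N$. Under it, which elements are active does not depend on the random bijections. A set $O_h$ gets at most one trial from each group with $A_j=0$. From each other group it gets one independently, with probability at most $2L/N=2/K$.

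By Fact 3 and a union bound, with probability $1-o(1)$ every $O_h$ has at most

$$e^{-3}G(1+O(1/K))\le L(1-1/K)$$

trials, provided $R$ is large. Their total probability is at most $2^{L(1-1/K)}2^{-L+o(L)}=o(1/N)$. So the true run agrees with the pretended one with probability $1-o(1)$. ❑

**Proof of Theorem 9.** By averaging, some realization of a phase has $|P_0|\ge2^{L-o(L)}$ and expected cost at least $1-o(1)$ times the bound of Lemma 10. Use it for each of the phases $1,\dots,L$.

The optimum is $(L+1)(1+1/L)k=NL(1+O(1/K))$. Therefore

$$\mathsf E[r]\ge L\big(5-O(\sqrt R/K)+\Omega(R/K)\big).$$

For a large fixed $R$, this is at least $(5+2\gamma)L$ for some $\gamma>0$. Since $L-o(L)\le\log_2m\le L+1$, the theorem follows. ❑

## Appendix

## A Standard probabilistic facts

These facts are used only in Section 4.2.

**Fact 1** (Kolmogorov's inequality) *A finite martingale that starts at $0$ and has final variance $v$ reaches absolute value $s$ with probability at most $v/s^2$. In particular, for $G$ adapted variables bounded in absolute value by $u$, with probability at least $1-G^{-1/3}$ every partial sum is within $uG^{2/3}$ of the corresponding sum of conditional expectations.*

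**Fact 2** *In a sequence of trials with adaptively chosen probabilities, the chance that the probabilities add up to at least $s$ while all trials so far have failed is at most $e^{-s}$.*

Indeed, the exponential of the running total, multiplied by the indicator of no success so far, is a supermartingale.

**Fact 3** (Chernoff's bound) *A sum of independent indicators with mean at most $\nu$ exceeds $2\nu$ with probability at most $e^{-\nu/3}$.*
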